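\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{Unstabilized Heegaard splittings and Haken sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H+nK$ be a sequence of Haken sums in a closed orientable
three-manifold. We prove that $K$ is incompressible as soon as the
sequence contains infinitely many distinct unstabilized Heegaard
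splittings. This was known for strongly irreducible splittings. We
also treat many summands at once. In an irreducible manifold, if a
branched surface carries no sphere or torus, then the unstabilized
splittings it carries all arise from finitely many of them by adding
incompressible surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Waldhausen~\cite{Wald} asked whether the unstabilized Heegaard
splittings of a closed orientable three-manifold are finite in number.
They need not be: Casson and Gordon found manifolds with strongly
irreducible splittings of unbounded genus. Moriah, Schleimer and
Sedgwick~\cite{MSS} showed that these splittings, and those in later
examples, are Haken sums $H+nK$. Their main theorem says that $K$ is
incompressible whenever infinitely many such sums are pairwise
non-isotopic \emph{strongly irreducible} splittings.

Later work also relies on strong irreducibility. Li~\cite{Li1,Li2}
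proved that a non-Haken manifold has only finitely many irreducible
splittings; there, irreducible splittings are strongly
irreducible~\cite{CG}. Colding and Gabai~\cite{ColGab} made this
effective for hyperbolic manifolds. From their work
Kalelkar~\cite{Kal} deduced that the strongly irreducible splittings of
a closed hyperbolic manifold have the form $H_i+\sum n_jK_j$, for
finitely many $H_i$ and finitely many incompressible $K_j$, provided
that some splittings are first replaced by associated one-sided
surfaces.

This paper has two aims. The first, carried out in
Sections~\ref{Sec:Blocks} through~\ref{Sec:Torus}, is to prove the
theorem of~\cite{MSS} for all of the splittings in Waldhausen's
question.

\begin{theorem}
\label{Thm:Main}
Let $H$ and $K$ be closed orientable surfaces, with $K$ connected,
meeting transversely in a closed orientable three-manifold $M$. Fix a
Haken sum $H+K$. If infinitely many of the surfaces $H+nK$ are pairwise
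non-isotopic unstabilized Heegaard splittings, then $K$ is
incompressible.
\end{theorem}

The splittings may be weakly reducible, or even reducible, and $M$ need
not be irreducible. The word ``unstabilized'' cannot be removed; see
Remark~\ref{Rem:Sharp}.

The second aim, carried out in Section~\ref{Sec:Many}, is to allow any
number of summands, growing at unrelated rates.

\begin{theorem}
\label{Thm:Many}
Let $B$ be a branched surface in a closed orientable irreducible
three-manifold $M$, and let $\calS$ be a set of unstabilized Heegaard
splittings carried by $B$. Suppose that the sectors on which the
weights of $\calS$ are unbounded carry no sphere and no torus. Then
there are $H_1,\dots,H_p\in\calS$ and connected incompressible surfaces
$K_1,\dots,K_q$ carried by $B$ such that every member of $\calS$ is
isotopic to a Haken sum
\[
H_i+\sum_j n_jK_j
\]
in which $\sum_j n_jK_j$ is empty or incompressible.
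\end{theorem}

Applied to the branched surfaces of~\cite{Li1}, this removes the
one-sided surfaces from Kalelkar's theorem.

\begin{corollary}
\label{Cor:Hyperbolic}
A closed orientable hyperbolic three-manifold contains strongly
irreducible splittings $H_1,\dots,H_p$ and incompressible surfaces
$K_1,\dots,K_q$ such that every strongly irreducible splitting is
isotopic to a Haken sum $H_i+\sum n_jK_j$.
\end{corollary}

For a non-Haken manifold $q=0$, and we recover the hyperbolic case of
the main theorem of~\cite{Li2}. Unlike~\cite{ColGab,Kal}, our argument
is not effective. Nor do we settle whether \emph{all} irreducible
splittings of a Haken manifold have this form, a question of Colding
and Gabai~\cite[Question~7.10]{ColGab}. Section~\ref{Sec:Questions}
says what remains.

The proof in~\cite{MSS} rests on Scharlemann's no nesting lemma, which
needs strong irreducibility. We use the $I$-bundles between parallel
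sheets of the splitting instead. (Such bundles were used for another
purpose by Schleimer~\cite{Schl}.) Suitable pieces of them can be
drilled out so that the surface remains a Heegaard splitting. A
compression of $K$ then becomes a boundary reducing disk for the
drilled manifold, and Haken's lemma applies.

\section{Preliminaries}
\label{Sec:Prelim}

Throughout, $M$ is a closed, connected, orientable three-manifold and
$\eta(X)$ is an open regular neighborhood of $X$. Surfaces and disks
are embedded. A nonempty closed two-sided surface is
\emph{incompressible} if no component is a sphere or has a compressing
disk. Its components are then $\pi_1$-injective.

\subsection{Heegaard splittings}

A \emph{Heegaard splitting} is a surface $S$ dividing $M$ into
handlebodies $V$ and $W$. For a manifold with boundary, $V$ and $W$ are
compression bodies.

\begin{define}
A splitting is \emph{stabilized} if there are disks in $V$ and in $W$
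whose boundaries meet transversely in one point.
\end{define}

Apart from the torus in $S^3$, every irreducible splitting, and so
every strongly irreducible one, is unstabilized.

We use three standard facts about a compression body $C$. Cutting $C$
along disks gives compression bodies. An incompressible annulus with
both boundary curves in $\bdy_+C$ is boundary compressible. An annulus
joining $\bdy_+C$ to an essential curve $\alpha\subset\bdy_-C$ is
$\alpha\times I$ for some description of $C$ as $\bdy_-C\times I$ with
one-handles attached.

The next result is Scharlemann's strengthening~\cite{Sch} of the lemma
of Haken and Casson--Gordon~\cite{CG}; see also~\cite{Tay}.

\begin{theorem}[Strong Haken theorem]
\label{Thm:Haken}
Let $S$ be a Heegaard splitting of a compact orientable three-manifold
with no sphere in its boundary. Let $\calD$ be a disjoint union of
essential spheres and of properly embedded disks with essential
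boundary. Then $S$ can be isotoped to meet each component of $\calD$ in
a single circle. \qed
\end{theorem}

Suppose here that $\calD$ consists of disks with boundary in $\bdy_-V$.
Then each piece of the manifold cut along $\calD$ inherits a Heegaard
splitting. One side of it is a component of $W$ cut along the disks
$\calD\cap W$.

\begin{theorem}[Scharlemann--Thompson~\cite{ST}]
\label{Thm:Product}
If $F$ is a closed orientable surface of genus $g\geq1$, then every
Heegaard splitting of $F\times I$ of genus greater than $2g$ is
stabilized. \qed
\end{theorem}

\subsection{Haken sums}

Let $Y$ be a compact connected orientable surface and let
$f\colon Y\to\RR/\ZZ$ be a map. Following~\cite{MSS}, we call
$\sigma=f_*\colon H_1(Y)\to\ZZ$ the \emph{shift}.

\begin{define}
A surface $S$ \emph{winds} by $f$ through a product
$Y\times[0,n]\subset M$ if
\[
S\cap(Y\times[0,n])=\{(y,t)\mid t\equiv f(y) \bmod 1\}.
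\]
\end{define}

Suppose $H$ and $K$ are as in Theorem~\ref{Thm:Main}. A \emph{Haken
sum} $H+K$ is formed by choosing one of the two cut-and-paste
operations along each curve of $H\cap K$. Making the same choices for
$n$ parallel copies of $K$ gives $H+nK$. Each curve of $H\cap K$ is
then co-oriented, by the direction in which the sheets of the sum step
from one copy of $K$ up to the next. Choose $f\colon K\to\RR/\ZZ$ with
zero a regular value and $f^{-1}(0)=H\cap K$ as co-oriented curves. Up
to isotopy, $H+nK$ agrees with $H$ outside a neighborhood
$K\times[0,n]$ of $K$ and winds by $f$ through this neighborhood. The
map $f$ does not depend on $n$.

\subsection{Branched surfaces}

We follow~\cite{FO}. A branched surface $B$ has a neighborhood $N(B)$
foliated by intervals, called \emph{fibers}. Its boundary consists of a
horizontal part $\bdy_hN(B)$ and vertical annuli $\bdy_vN(B)$. A closed
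surface in the interior of $N(B)$ is \emph{carried} if it is transverse
to the fibers, and \emph{fully carried} if it also meets them all.
Carried surfaces correspond to the nonnegative integer solutions of the
branch equations, called \emph{weights}. Addition of weights is a Haken
sum, and $\chi$ is a linear function of the weights.

Let $X$ be the closure of $M\setminus N(B)$. We also write $\bdy_hX$
and $\bdy_vX$ for the two parts of its boundary. A \emph{monogon} is a
properly embedded disk whose boundary meets the vertical annuli in a
single spanning arc. An $I$-bundle over a surface has no monogon. For
the horizontal arc of a monogon would project to a null-homotopic loop
in the base which does not lift to a loop in the $\bdy I$-bundle.

Suppose $L$ is fully carried. The segments of fibers between
consecutive points of $L$ form an $I$-bundle $Q(L)$. Its zero section
$R(L)$ is a compact surface transverse to the fibers, with one boundary
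curve for each annulus of $\bdy_vN(B)$. Cutting $M$ along $L$ gives a
copy of $X$ glued to $Q(L)$ along the vertical annuli.

\section{Drilling out blocks}
\label{Sec:Blocks}

Fix a Heegaard splitting $S$ of $M$. This section gives three criteria
for $S$ to be stabilized. The roles of $V$ and $W$ may be exchanged
throughout.

\begin{define}
A \emph{block} is an $I$-bundle embedded in $M$ which meets $S$ exactly
in the associated $\bdy I$-bundle, and whose base is compact and
connected, with one boundary curve and negative Euler characteristic.
The zero section is the \emph{core} of the block. It may be
nonorientable.
\end{define}

\begin{lemma}
\label{Lem:Drill}
Let $F_1,\dots,F_k$ be the cores of disjoint blocks in $V$. Then
$V\setminus\eta(\bigcup F_j)$ is a compression body. So is
$V\setminus\eta(G)$, for any connected graph $G$ in the interior of
$F_1$ such that $G$ is not a tree and $F_1\setminus G$ is connected.
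\end{lemma}

\begin{proof}
Consider one block $P$, with core $F$, in a compression body $C$ having
$\bdy_+C=S$. Let $A$ be the annulus over $\bdy F$.

Suppose $A$ compresses in $C$. The compressing disk lies outside $P$,
since $F$ is not a disk. Compressing $A$ gives two disks, which cut off
from $C$ an $I$-bundle over a closed surface with $\chi\leq0$. This
piece misses $\bdy_-C$, so it must be a handlebody. But its fundamental
group is not free.

Thus $A$ is incompressible and has a boundary compressing disk $E$. As
$P$ has no monogon, $E$ lies outside $P$. Boundary compressing $A$
gives a disk which cuts off the union of $P$ with a neighborhood of
$E$. This union is a regular neighborhood of $F$. So $C$ is the
boundary connected sum, along $\bdy_+$, of a regular neighborhood of
$F$ and a compression body.

It follows that $C\setminus\eta(F)$ is a compression body, and the
first statement follows by induction. For the second, $F_1$ collapses
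from its boundary onto a graph containing $G$. Hence $V$ is a regular
neighborhood of $G$ with one-handles attached.
\end{proof}

The first criterion is a form of Frohman's trick~\cite{Fro}.

\begin{lemma}
\label{Lem:Frohman}
Let $G$ be a connected graph in the interior of $V$ such that
$C=V\setminus\eta(G)$ is a compression body. Suppose that
$M\setminus\eta(G)$ contains a properly embedded disk $D$ whose
boundary crosses some meridian $\mu$ of $\eta(G)$ exactly once. Then
$S$ is stabilized. In particular, this holds if $G$ is a circle
bounding a disk in $M$.
\end{lemma}

\begin{proof}
The surface $S$ is a Heegaard splitting of $M\setminus\eta(G)$. By
Theorem~\ref{Thm:Haken} we may assume that $D\cap W$ is a disk and
$D\cap C$ is an annulus. Write $C$ as $\bdy_-C\times I$ with
one-handles attached, so that this annulus is $\bdy D\times I$. Extend
the meridian disk bounded by $\mu$ across $\mu\times I$, and move its
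boundary off the feet of the one-handles. We obtain a disk in $V$
meeting $D\cap W$ in one point.
\end{proof}

\begin{define}
A \emph{capped system} in $V$ is a collection of disjoint closed
surfaces $\widehat F_j\subset M$, each the union of a surface $F_j$ and
a disk, where the $F_j$ are the cores of disjoint blocks in $V$. The
disks may meet $S$ in any way.
\end{define}

\begin{lemma}
\label{Lem:Parallel}
Let $\widehat F_1,\widehat F_2,\widehat F_3$ be a capped system of
orientable surfaces in $V$. If $\widehat F_1$ and $\widehat F_3$
cobound a product $Z$ containing $\widehat F_2$, then $S$ is
stabilized.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $\widehat F_1$ and $g'\geq1$ that of
$\widehat F_2$. By Lemma~\ref{Lem:Drill}, $S$ is a Heegaard splitting
of $M'=M\setminus\eta(F_1\cup F_2\cup F_3)$. The disk
$D_j=\widehat F_j\cap M'$ has essential boundary, since $\bdy D_j$
divides $\bdy\eta(F_j)$ into two copies of $F_j$. Apply
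Theorem~\ref{Thm:Haken} to $D_1\cup D_3$ and cut along these two disks.

One piece is a copy of $Z\setminus\eta(F_2)$. One side of its splitting
is a handlebody $W_0$, a component of $W$ cut along two disks. The
other side contains all three boundary components, which have genera
$g$, $g$ and $2g'$. So this splitting has genus at least $2g+2g'$.

Refilling $\eta(F_2)$ gives a splitting of $Z$ of the same genus. It is
stabilized, by Theorem~\ref{Thm:Product}. Take a stabilizing pair of
disks, and push the boundary of the one outside $W_0$ into $W_0$. The
resulting circle $G$ bounds a disk in $M$. It is parallel into
$\bdy W_0$ and crosses a meridian disk of $W_0$ once, so
$W_0\setminus\eta(G)$ is a compression body. Hence so is
$W\setminus\eta(G)$, and Lemma~\ref{Lem:Frohman} applies.
\end{proof}

The last criterion is needed only in Section~\ref{Sec:Many}.

\begin{lemma}
\label{Lem:ManyCaps}
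If $M$ is irreducible, there is a number $k(M)$ such that any splitting
having a capped system of at least $k(M)$ surfaces is stabilized.
\end{lemma}

\begin{proof}
Disjoint closed one-sided surfaces are independent in $H_2(M;\ZZ/2)$.
So after discarding boundedly many surfaces we may assume that all are
orientable.

Suppose their union has a compressing disk $E$, with $\bdy E$ in
$\widehat F_j$. We may take $\bdy E\subset F_j$. If $\bdy E$ is
nonseparating then $S$ is stabilized, by Lemmas~\ref{Lem:Drill}
and~\ref{Lem:Frohman}. Otherwise $\bdy E$ bounds a subsurface
$F_j'\subset F_j$ of smaller positive genus. Replacing $\widehat F_j$
by $F_j'\cup E$ gives another capped system. We may thus assume that
all of the surfaces are incompressible.

By Kneser--Haken finiteness~\cite[III.20]{Jaco}, the number of
disjoint, pairwise nonparallel, connected incompressible surfaces in
$M$ is bounded. So for $k(M)$ large, three of our surfaces are
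parallel. One of these lies in a product bounded by the other two. Now
apply Lemma~\ref{Lem:Parallel}.
\end{proof}

Winding surfaces have many blocks. Suppose $S$ winds by $f$ through
$Y\times[0,n]$, and set
\[
\widetilde Y=\{(y,t)\in Y\times\RR\mid t\equiv f(y)+\tfrac12 \bmod 1\}.
\]
This is a possibly disconnected cover of $Y$, on which $\ZZ$ acts by
vertical translation. The lift of a loop $\alpha$ rises by
$\sigma(\alpha)$. Any compact connected $F\subset\widetilde Y$ can be
translated into $Y\times[1,n-1]$ once $n$ is large. It then lies in $V$
or in $W$. Vertically consecutive points of $\widetilde Y$ lie on
opposite sides of $S$, so the closed vertical unit segments centered on
$F$ are disjoint. Therefore:

\begin{lemma}
\label{Lem:Lift}
Let $F\subset\widetilde Y$ be a compact connected surface of positive
genus with one boundary curve. For all large $n$, a translate of $F$ is
the core of a block. \qed
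\end{lemma}

\section{Adding a surface of higher genus}
\label{Sec:Genus}

We prove Theorem~\ref{Thm:Main} separately for $K$ of genus at least
two and for $K$ a torus or sphere. In the first case we have a stronger
statement, which concerns a single splitting.

\begin{theorem}
\label{Thm:Genus}
Let $K$ be a closed connected orientable surface of genus at least two,
let $f\colon K\to\RR/\ZZ$ be a map, and let $\gamma\subset K$ be an
essential simple closed curve. There is $n_0=n_0(f,\gamma)$ with the
following property. Suppose a Heegaard splitting $S$ winds by $f$
through $K\times[0,n]$, with $n\geq n_0$, and $\gamma\times\{0\}$
bounds a disk $D$ with interior disjoint from $K\times[0,n]$. Then $S$
is stabilized.
\end{theorem}

Here is the plan. Every closed lift of $\gamma$ in the product bounds a
disk in $M$. If a lift is nonseparating we use
Lemma~\ref{Lem:Frohman}. If not, the lifts cut off parallel compact
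surfaces and we use Lemma~\ref{Lem:Parallel}. The choice of curve and
the division into cases come from~\cite[Section~5]{MSS}.

If $\gamma$ is nonseparating, band together two copies of $D$ along a
curve meeting $\gamma$ once. The new boundary cuts off a punctured
torus, so it is essential. Thus we may assume that $\gamma$ separates
$K$ into surfaces $K'$ and $K''$ of positive genus. In particular
$\sigma(\gamma)=0$.

\subsection{Nonzero shift on both sides}

Suppose $\sigma$ is nonzero on both $H_1(K')$ and $H_1(K'')$. Choose
$s>0$ in both images. Translation by $s$ preserves each component of
the preimage of $K'$ in $\widetilde K$, and likewise for $K''$. So a
lift $\widetilde\gamma$ of $\gamma$ and its translate by $s$ border the
same two components. Hence some simple closed curve in $\widetilde K$
crosses $\widetilde\gamma$ exactly once.

A neighborhood of these two curves is a punctured torus. By
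Lemma~\ref{Lem:Lift} we may take it to be the core of a block. The
curve $\widetilde\gamma$ does not separate it, and bounds a subdisk of
$D\cup(\gamma\times[0,n])$. By Lemmas~\ref{Lem:Drill}
and~\ref{Lem:Frohman}, $S$ is stabilized.

\subsection{Zero shift on one side}

Suppose $\sigma$ vanishes on $H_1(K')$. Then the preimage of $K'$ in
$\widetilde K$ consists of the graphs of the functions $\varphi+i$,
$i\in\ZZ$, for some $\varphi\colon K'\to[1,\infty)$. For large $n$ the
graphs of $\varphi$, $\varphi+2$ and $\varphi+4$ are the cores of three
disjoint blocks in one handlebody.

Thicken the disk $D\cup(\gamma\times[0,n])$ toward the side of $K''$.
This gives a ball meeting $K'\times[0,n]$ exactly in
$\gamma\times[0,n]$. The union of the two is a product
$\widehat K\times[0,n]$, where $\widehat K$ is $K'$ capped by a disk.
Extend $\varphi$ over this disk without enlarging its range. The three
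graphs now form a capped system to which Lemma~\ref{Lem:Parallel}
applies. This proves Theorem~\ref{Thm:Genus}. \qed

\begin{remark}
\label{Rem:Sharp}
The examples in~\cite[Section~7]{MSS} start from a nonseparating curve
$\gamma'$ on the boundary of a genus two handlebody, and $K$ is the
double of the complement of $\gamma'$. The proof there that $H+nK$ is a
Heegaard splitting, for positive even $n$, does not use the assumption
that $\gamma'$ is disk-busting. Taking $\gamma'$ to be a longitude of
one handle gives splittings of unbounded genus with $K$ compressible.
So Theorem~\ref{Thm:Main} fails if stabilized splittings are allowed.

On the other hand, a connected sum of unstabilized splittings is
unstabilized~\cite{Bach,QS}. Summing the examples of~\cite{MSS} with a
fixed unstabilized splitting of positive genus gives sequences of
reducible splittings to which Theorem~\ref{Thm:Main} applies.
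\end{remark}

\section{Adding a torus}
\label{Sec:Torus}

If $\sigma=0$, then $H+nK$ is disconnected for large $n$. So in
Theorem~\ref{Thm:Main} the surface $K$ is not a sphere. The following
statement therefore completes the proof.

\begin{theorem}
\label{Thm:Torus}
If $T\subset M$ is a compressible torus, then the Heegaard splittings
among the surfaces $H+nT$ lie in finitely many isotopy classes.
\end{theorem}

We may assume $\sigma\neq0$. Write $T=\RR^2/\ZZ^2$ and choose
$v\in\ZZ^2$ with $s=\sigma(v)>0$. Let $\tau$ be the Dehn twist
$(y,t)\mapsto(y+tv,t)$ on a neighborhood $T\times[0,1]$ of $T$,
extended by the identity.

\begin{claim}
\label{Clm:Twist}
For large $n$, the surface $\tau(H+nT)$ is isotopic to $H+(n+s)T$.
\end{claim}

\begin{proof}
Write $f=f_0+\varphi$, with $f_0\colon T\to\RR/\ZZ$ a homomorphism and
$\varphi$ real valued. Fix an integer $c>\max|\varphi|$. The part of
$H+nT$ outside the region $c\leq t-\varphi(y)\leq n-c$ does not depend
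on $n$, up to isotopy. Rescale this region linearly to $T\times[0,1]$.
In it the surface is given by $(n-2c)t\equiv f_0(y)$. The image under
$\tau$ is given by $(n+s-2c)t\equiv f_0(y)$.
\end{proof}

When $M$ is reducible, $\tau$ need not be isotopic to the identity.
However:

\begin{claim}
\label{Clm:Slide}
For any Heegaard splitting $S$, the surface $\tau(S)$ is isotopic to
$S$.
\end{claim}

\begin{proof}
Let $U$ be a regular neighborhood of the union of $T$ and a compressing
disk, containing the support of $\tau$. It is a solid torus minus an
open ball. Let $\Sigma$ be its sphere boundary. Isotope $S$ to meet
$\Sigma$ in one circle. This is possible by Theorem~\ref{Thm:Haken} if
$\Sigma$ is essential, and is clear if $\Sigma$ bounds a ball.

Cut $M$ along $\Sigma$ and attach a ball $E$ to the copy of $\Sigma$ in
$U$. Let $M'$ be the component containing $U$. Extend $S\cap M'$ across
$E$ by an equatorial disk to obtain $S'$. After capping any remaining
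sphere, $S'$ becomes a Heegaard splitting. So $\pi_1(S')\to\pi_1(M')$
is onto.

In $M'$, the twist $\tau$ is isotopic to the identity by an isotopy
supported in the solid torus $U\cup E$. This isotopy moves $E$ around a
loop of embeddings. By isotopy extension, the homotopy class of the
loop determines $\tau$ up to isotopy relative to $E\cup\bdy M'$.

The space of orientation-preserving embeddings of $E$ is homotopy
equivalent to the oriented frame bundle of $M'$. Both
$\pi_1(S')\to\pi_1(M')$ and $\pi_1(SO(2))\to\pi_1(SO(3))$ are onto. So
our loop is homotopic to one coming from the frame bundle of $S'$. Such
a loop slides $E$ along $S'$, and extends to an ambient isotopy
preserving $S'$. Hence $\tau$ is isotopic, relative to $E\cup\bdy M'$,
to a map preserving $S'$. Removing $E$ and regluing proves the claim.
\end{proof}

By the two claims, if $n$ is large and $H+nT$ is a Heegaard splitting,
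then it is isotopic to $H+(n+s)T$. This proves
Theorems~\ref{Thm:Torus} and~\ref{Thm:Main}. \qed

\section{Adding many surfaces}
\label{Sec:Many}

We now assume the hypotheses of Theorem~\ref{Thm:Many}. Call a monoid
of weights on $B$ \emph{good} if it is finitely generated and all its
nonzero members are incompressible surfaces. We will prove:

\begin{theorem}
\label{Thm:Sequence}
Every sequence in $\calS$ has a subsequence contained in $H+\calM$, for
some $H\in\calS$ and some good monoid $\calM$.
\end{theorem}

In outline, we write $S_n=H+L_n$ and split the branched surface
carrying the $L_n$ along a piece of $R(L_n)$ which does not depend on
$n$. This general approach follows~\cite{Li2,ColGab}. We then use
Section~\ref{Sec:Blocks} to show that a compressing disk or a monogon
in the complement would make $S_n$ stabilized. In their absence the
argument of Floyd and Oertel~\cite{FO} gives incompressibility.

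\subsection{Passing to a limit}

Let $S_n$ be the sequence. Passing to a subsequence and deleting
sectors, we may assume that every $S_n$ is fully carried by $B$.
Triangulate $B$, using $d$ triangles, so that the branch locus is a
subcomplex. Regard weights as vectors in $\ZZ^d$. A \emph{form} means a
homomorphism $\ZZ^d\to\ZZ$.

By a diagonal argument, we may assume that each form is eventually
constant on the $S_n$, or tends to $+\infty$, or tends to $-\infty$.
The eventually constant forms make up a finitely generated group. So
after dropping finitely many terms they are all constant. Let $H=S_1$
and let $x_n$ be the difference of the weights of $S_n$ and $H$. Then
\begin{equation}
\label{Eqn:Forms}
\text{each form vanishes on all $x_n$, or tends to $+\infty$ or to
$-\infty$.}
\end{equation}
In particular, for large $n$ the vector $x_n$ is nonnegative, with
support a fixed sub-branched surface $B'$. If $B'$ is empty we are
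done. Otherwise $x_n$ gives a surface $L_n$ fully carried by $B'$, and
$S_n=H+L_n$. As $S_n$ and $H$ separate, $L_n$ is zero in
$H_2(M;\ZZ/2)$. Any such surface is two-sided.

Take $N(B')\subset N(B)$, with fibers contained in fibers. By
hypothesis $B'$ carries no sphere or torus. By doubling weights, it
carries no projective plane or Klein bottle. The branch equations are
rational, so $\chi$ is negative on every nonzero nonnegative real
solution for $B'$.

Let $R_n=R(L_n)\subset N(B')$, with the induced triangulation. Orient
the fibers over each triangle of $B'$. A triangle of $R_n$ is
determined by its image in $B'$ and its \emph{height}, the number of
sheets of $L_n$ below it. There is a finite set $\Lambda$ of forms with
the following properties.
\begin{itemize}
\item A triangle with an edge in $\bdy R_n$ has height $\lambda(x_n)$
for some $\lambda\in\Lambda$.
\item Given an edge of a triangle of height $z$, comparing $z$ with the
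numbers $\lambda(x_n)$, $\lambda\in\Lambda$, decides whether the edge
lies in $\bdy R_n$ and, if not, over which triangle of $B'$ the surface
continues.
\item The next triangle has height $\pm z+\lambda(x_n)$ for some
$\lambda\in\Lambda$.
\end{itemize}
So a triangle within $r$ steps of $\bdy R_n$ has height given by a form
with coefficients $O(r)$. By~\eqref{Eqn:Forms}, for large $n$ this part
of $R_n$ is independent of $n$, as is the vertical order of its
triangles. Let $R_\infty$ be the union of these parts over all $r$. It
is a surface with compact boundary, and every component meets the
boundary. It has $O(r^d)$ triangles within $r$ steps of the boundary.

The next proof uses Plante's averaging argument~\cite{Pla}.

\begin{claim}
\label{Clm:Genus}
Let $J\subset R_\infty$ be a compact subsurface containing
$\bdy R_\infty$. Every noncompact component of the closure of
$R_\infty\setminus J$ contains an orientable subsurface of genus two.
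\end{claim}

\begin{proof}
Let $Z_r$ be the union of the triangles of this component within $r$
steps of $\bdy R_\infty$, and let $|Z_r|$ be their number. This number
tends to infinity, at most polynomially. So $|Z_{r+1}|/|Z_r|\to1$ along
a subsequence, and there $Z_r$ has $o(|Z_r|)$ boundary edges.

Along a further subsequence, the weights of $Z_r$ divided by $|Z_r|$
converge to a nonzero solution of the branch equations of $B'$. Hence
$\chi(Z_r)/|Z_r|$ has a negative limit. But a regular neighborhood of
$Z_r$ has only $o(|Z_r|)$ boundary curves. So the component has
infinite genus, orientable or not, and the claim follows.
\end{proof}

\subsection{Splitting the branched surface}

We choose compact subsurfaces $J_0\subset J_1\subset J_2$ of
$R_\infty$. Let $J_0$ consist of the compact components together with a
collar of the remaining boundary. Given $J_k$, choose in each component
of the closure of $R_\infty\setminus J_k$ a compact connected
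subsurface which contains the boundary of that component, contains an
orientable surface of genus two, and leaves no compact complementary
piece. This is possible by Claim~\ref{Clm:Genus}. Add these subsurfaces
to $J_k$ to obtain $J_{k+1}$.

After isotopies along fibers, $J_2$ is a fixed surface in $N(B')$
contained in $R_n$ for all large $n$. Let $N_k$ be the fibered
neighborhood obtained by splitting $N(B')$ along $J_k$, and let $X_k$
be the closure of its complement. Thus $X_{k+1}$ is $X_k$ with an
$I$-bundle over $J_{k+1}\setminus J_k$ attached along $\bdy_vX_k$.

The surface $L_n$ is fully carried by $N_2$. Its weights there are
positive, and they are differences of heights and weights, so they are
given by forms. By~\eqref{Eqn:Forms}, \emph{all weights of $L_n$ on
$N_2$ tend to infinity}.

\begin{claim}
\label{Clm:NoDisks}
The surface $\bdy_hX_0$ is incompressible in $X_0$, and $X_0$ contains
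no monogon.
\end{claim}

The proof occupies the next three subsections. We assume that the claim
fails and show that $S_n$ is stabilized for large $n$.

\subsection{Finding a winding region}

First we find a disk $D\subset X_1$ whose boundary
$\gamma\subset\bdy_hX_1$ bounds no disk in $\bdy_hX_2$. If $\bdy_hX_0$
has a compressing disk, it will do, because every piece added to
$\bdy_hX_0$ has positive genus. Suppose instead that there is a
monogon. Choose a punctured torus in the adjacent component of
$J_1\setminus J_0$. Choose an arc in this component, with both ends
next to the monogon, which crosses some simple closed curve of the
punctured torus once. Let $D$ be the rectangle over this arc together
with two parallel copies of the monogon. Then $\gamma$ crosses a lift
of that closed curve once, as required.

Let $Y$ be the component of $\bdy_hX_2$ containing $\gamma$, minus a
thin collar of its boundary. Fix $H\subset N(B)$, transverse to the
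fibers and in general position with respect to $N_2$ and $D$. Form
$S_n=H+L_n$ by cutting and pasting in the interior of $N_2$. Thus $S_n$
agrees with $H$ in $X_2$.

Co-orient $H\cap Y$ by the direction in which $H$ enters $N_2$. Choose
$f\colon Y\to\RR/\ZZ$ with zero a regular value and $f^{-1}(0)=H\cap Y$
as co-oriented curves. Along the fiber of $N_2$ starting at $y\in Y$,
choose a coordinate $t\geq0$ so that the successive points of $S_n$ are
the successive solutions of $t\equiv f(y)$. Given $u$, for large $n$
every fiber of $N_2$ meets $L_n$ more than $2u+4$ times. These
coordinates can then be chosen continuously in $y$, and they define an
embedded collar $Y\times[0,u]$. The surface $S_n$ winds by $f$ through
it, and the interior of $D$ misses it. Note that $Y$, $f$ and $D$ are
independent of $n$ and $u$.

If $Y$ is closed then it is carried by $B'$, so has genus at least two.
Theorem~\ref{Thm:Genus} then shows that $S_n$ is stabilized. So assume
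$\bdy Y\neq\emptyset$.

Each component of $Y\setminus\gamma$ meeting $\bdy Y$ contains a
surface of genus two lying over $J_2\setminus J_1$. We may take this
surface to have one boundary curve. On it, $\sigma$ is a multiple of
the class dual to a nonseparating simple closed curve. There is a
punctured torus disjoint from that curve. Therefore:
\begin{itemize}
\item[$(*)$] Every component of $Y\setminus\gamma$ which meets $\bdy Y$
contains a punctured torus on which $\sigma$ vanishes.
\end{itemize}
We can no longer arrange that $\sigma(\gamma)=0$, so there are two
cases.

\subsection{Nonzero shift around the disk}

Suppose $s=\sigma(\gamma)>0$ for one orientation of $\gamma$. The lifts
of $\gamma$ are then spirals; compare the helices of~\cite{Li2}.

By $(*)$ there are simple closed curves $a,b\subset Y\setminus\gamma$,
meeting once, with $\sigma(a)=\sigma(b)=0$. Choose an arc $e$ from
$a\setminus b$ to a point $p\in\gamma$, with interior disjoint from
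$a\cup b\cup\gamma$. Then $a\cup b\cup e$ lifts to $\widetilde Y$ as
the graph of a function $\varphi$, and also as the graph of
$\varphi+s$. Denote the lifted curves by $a_0,b_0,e_0$ and
$a_s,b_s,e_s$. The lift of $\gamma$ starting at the end of $e_0$
finishes at the end of $e_s$. Let $\rho$ be the union of this spiral
arc with $e_0$ and $e_s$, and set
\[
G=a_0\cup\rho\cup a_s .
\]
A neighborhood of $G\cup b_0\cup b_s$ in $\widetilde Y$ has genus two
and one boundary curve, and $G$ does not separate it. For large $u$,
Lemmas~\ref{Lem:Lift} and~\ref{Lem:Drill} let us assume that $G$ lies
in a handlebody of $S_n$, with complement a compression body.

Let $A=\{(y,t)\mid y\in a,\ \varphi(y)\leq t\leq\varphi(y)+s\}$. This
is an annulus bounded by $a_0\cup a_s$. The spiral arc and the vertical
segment joining its ends form a simple closed curve in the disk
$D\cup(\gamma\times[0,u])$, so they bound a subdisk. Let $\Delta$ be
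the union of this subdisk with the vertical rectangle between $e_0$ and
$e_s$. Then $\Delta$ is an embedded disk. It meets $A$ exactly in a
spanning arc of $A$, and the rest of $\bdy\Delta$ is $\rho$.

In $M\setminus\eta(G)$, boundary compress $A$ along $\Delta$. The
result is a properly embedded disk whose boundary crosses a meridian of
$a_0$ once. By Lemma~\ref{Lem:Frohman}, $S_n$ is stabilized.

\subsection{Zero shift around the disk}

Suppose $\sigma(\gamma)=0$. In this subsection ``bounded'' and $O(1)$
mean bounded independently of $n$ and $u$. Let $Q=Q(S_n)$ and
$R=R(S_n)$, formed in $N(B)$. We may assume that $R$ agrees with
$\widetilde Y$ on all fibers of $Q$ lying in $Y\times[0,u]$.

The components of $(\gamma\times[0,u])\setminus S_n$ which miss
$\gamma\times\{0,u\}$ are annuli made of fibers of $Q$. Their core
curves $c_1,\dots,c_m\subset R$ are consecutive lifts of $\gamma$, and
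$m=u-O(1)$. Let $D^+\subset D\cup(\gamma\times[0,u])$ be the disk
bounded by the outermost curve $c_m$.

Suppose some $c_i$ does not separate its component of $R$. Then it is a
nonseparating curve in a punctured torus or punctured Klein bottle in
$R$, which is the core of a block. As $c_i$ bounds a disk,
Lemmas~\ref{Lem:Drill} and~\ref{Lem:Frohman} show that $S_n$ is
stabilized.

So assume that every $c_i$ separates. Cut $R$ along all the $c_i$, and
call a resulting component a \emph{piece} if it borders some $c_i$. The
pieces are the vertices of a forest with $m$ edges. There are more than
$m$ vertices and their valences sum to $2m$. So at least $m/2$ pieces
border at most two of the $c_i$.

We now discard boundedly many of these pieces. First discard those
meeting $\bdy R$, which has a fixed number of components.

Next, a point of $N(B)\setminus S_n$ lies in $Q$ exactly when its fiber
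meets $S_n$ on both sides of it. The surface $S_n$ agrees with $H$ in
$X_2$ and meets every fiber of $N_2$. So $Q\cap D$ is independent of
$n$. In our coordinates, so is the part of $Q$ in any bounded portion
of $\gamma\times[0,u]$ next to $D$. Thus $(Q\setminus S_n)\cap D^+$ has
boundedly many components besides the annuli around the $c_i$. Each
lies over at most one piece. Discard these pieces. The remaining ones
meet $D^+$ only in their boundary curves.

Finally, we will lift finitely many fixed paths in $Y$, starting at the
$c_i$. Discard the pieces bordering the first or last $O(1)$ of the
$c_i$, so that these lifts stay in $Y\times[1,u-1]$, between $c_1$ and
$c_m$ in height.

\begin{claim}
Every remaining piece $P$ contains a punctured torus.
\end{claim}

\begin{proof}
Say $P$ borders $c_i$, on the side lying over the component $Y'$ of
$Y\setminus\gamma$. If $Y'$ contains a punctured torus on which
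$\sigma$ vanishes, join it to this side of $\gamma$ by a path in $Y'$.
Lifting from $c_i$ gives a punctured torus in $P$.

Otherwise $Y'$ misses $\bdy Y$, by $(*)$. As $Y$ is not closed, $Y'$ is
bounded by a single copy of $\gamma$. It is not a disk, so it contains
a punctured torus, and hence a loop of shift $s\neq0$. Lifting this
loop twice in succession shows that $P$ borders $c_i$, $c_{i+s}$ and
$c_{i+2s}$. But $P$ borders at most two of these curves.
\end{proof}

Shrink the remaining pieces slightly and cap their boundary curves with
parallel copies of subdisks of $D^+$, innermost curves first. This
gives $m/2-O(1)$ disjoint closed surfaces. Each is the union of a disk
and a surface $F$, where $F$ is either a piece with one boundary curve,
or a piece with two boundary curves cut along an arc joining them. By
the claim $\chi(F)<0$, so the part of $Q$ over $F$ is a block. At least
half of these blocks lie in one handlebody, and those are disjoint. For
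large $u$, Lemma~\ref{Lem:ManyCaps} shows that $S_n$ is stabilized.
This proves Claim~\ref{Clm:NoDisks}. \qed

\subsection{Finishing the proofs}

\begin{claim}
\label{Clm:Fully}
Every two-sided surface $L$ fully carried by $N_2$ is incompressible.
\end{claim}

\begin{proof}
No component of $L$ is a sphere. Also $L$ is fully carried by $N_0$, so
$M$ cut along $L$ is the union of $X_0$ and an $I$-bundle $Q$, glued
along $\bdy_vX_0$. Every component of the base of $Q$ with nonempty
boundary contains a component of $J_1\setminus J_0$, and so has
positive genus.

Suppose an annulus of $\bdy_vX_0$ compresses in $X_0$. By
Claim~\ref{Clm:NoDisks} both of its boundary curves bound disks in
$\bdy_hX_0$. So it lies in a sphere component of $\bdy X_0$. Cut $M$
along a parallel sphere in $X_0$ and cap off with balls. This affects
neither the compressibility of $L$ nor the conclusion of
Claim~\ref{Clm:NoDisks}. The annulus now bounds a component
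$D^2\times I$ of $X_0$, which we transfer to $Q$. Repeating this, we
may assume that all of the annuli are incompressible on both sides.

Suppose $L$ has a compressing disk. Choose one meeting the annuli in as
few components as possible. The usual surgeries show that it meets them
in no circles and no inessential arcs. An outermost spanning arc would
cut off a monogon, and neither $X_0$ nor $Q$ has one. So the disk lies
in $X_0$ or in $Q$. But both have incompressible horizontal boundary.
\end{proof}

The next claim is analogous to a theorem of Oertel~\cite{Oer}.

\begin{claim}
\label{Clm:Carried}
Every connected two-sided surface $K$ carried by $N_2$ is
incompressible.
\end{claim}

\begin{proof}
The genus of $K$ is at least two. If $K$ compresses then, as in
Section~\ref{Sec:Genus}, some essential curve $\gamma$ bounds a disk in
$M$ and separates $K$ into $K'$ and $K''$. Fix $L=L_n$ for some large
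$n$. The sum $L+2kK$ is fully carried by $N_2$ and is zero in
$H_2(M;\ZZ/2)$. So it is incompressible, by Claim~\ref{Clm:Fully}.

This sum winds through $K\times[0,2k]$. For large $k$, take a lift
$\widetilde\gamma$ of $\gamma$ in the sum, near the middle level. It is
null-homotopic in $M$. If the shift is nonzero on both $K'$ and $K''$,
then $\widetilde\gamma$ is nonseparating, as in
Section~\ref{Sec:Genus}. If the shift vanishes on $K'$, say, then
$\widetilde\gamma$ has a copy of $K'$ on one side. On the other side it
has a copy of $K''$ or another copy of $K'$, according to whether the
shift vanishes on $K''$ or not. In every case $\widetilde\gamma$ is
essential in $L+2kK$, a contradiction.
\end{proof}

Consider the weights on $N_2$ which are zero in $H_2(M;\ZZ/2)$. They
are the points of a lattice in a rational cone, so they form a finitely
generated monoid. By Claim~\ref{Clm:Carried} its image $\calM$ among
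the weights on $B$ is good. As $S_n\in H+\calM$ for large $n$,
Theorem~\ref{Thm:Sequence} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{Thm:Many}]
There are countably many sets of weights $H+\calM$ with $H\in\calS$ and
$\calM$ good. Enumerate them. If no finite number of them cover
$\calS$, choose $S_n\in\calS$ outside the first $n$. This sequence
contradicts Theorem~\ref{Thm:Sequence}. So finitely many sets
$H_i+\calM_i$ cover $\calS$. Let the $K_j$ be the components of the
generators of the $\calM_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Hyperbolic}]
We use Li's theorem~\cite[Theorem~1.3]{Li1}, as restated
in~\cite[Section~2]{Li2}. Suppose $M$ is closed, orientable,
irreducible, atoroidal and not Seifert fibered. Then $M$ has a
triangulation and finitely many branched surfaces, each built from
normal disks and at most one almost normal piece, with two properties.
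Every strongly irreducible splitting is isotopic to a normal or almost
normal surface carried by one of them. None of them carries a normal
sphere or a normal torus.

An almost normal piece occurs at most once in such a splitting. So the
sectors of unbounded weight carry only normal surfaces. Apply
Theorem~\ref{Thm:Many} to each of the branched surfaces.
\end{proof}

\section{Questions}
\label{Sec:Questions}

Theorem~\ref{Thm:Many} does not need strong irreducibility.
Corollary~\ref{Cor:Hyperbolic} uses it only to find the branched
surfaces. So for hyperbolic manifolds the question of Colding and Gabai
would be settled by a positive answer to the following.

\begin{question}
Are the irreducible splittings of a closed hyperbolic three-manifold
carried by finitely many branched surfaces which carry no sphere or
torus?
\end{question}

Theorem~\ref{Thm:Main} allows a torus as summand, while
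Theorem~\ref{Thm:Many} does not. When tori are carried, $R_\infty$ can
have annular ends and Claim~\ref{Clm:Genus} fails.

\begin{question}
Is there a version of Theorem~\ref{Thm:Many} for branched surfaces
carrying tori, if splittings are taken up to Dehn twists along
incompressible tori?
\end{question}

Finally, the threshold in Theorem~\ref{Thm:Genus} depends on the
compressing curve.

\begin{question}
Suppose $K$ is compressible and has genus at least two. Is there a
bound, depending only on $|H\cap K|$, on those $n$ for which $H+nK$ is
an unstabilized Heegaard splitting?
\end{question}

\end{document}
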